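\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dg}{^\circ}
\renewcommand{\arraystretch}{1.25}

\begin{document}

\title[Factorized eigenfunctions of Calogero models]{Factorized eigenfunctions of Calogero models and the classification of their integrable deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the quantum Calogero models associated with finite reflection groups, for arbitrary positive coupling parameters. We determine all eigenfunctions that equal the groundstate times a product of real linear forms with invariant zero set. Equivalently, we classify the rational Sergeev--Veselov configurations with real vectors and positive multiplicities. In rank at least three the irreducible ones are the root systems, seven families and twelve isolated configurations. One family appears to be new. As a consequence, we classify the completely integrable Schr\"odinger operators with repulsive inverse square potentials on real linear hyperplanes, in every dimension and for all couplings outside a discrete set.
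\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
This paper concerns the Calogero type Hamiltonians
\begin{equation}\label{H}
H=-\Delta+(x,x)+\sum_{\alpha\in\A}m_\alpha(m_\alpha-1)\frac{(\alpha,\alpha)}{(\alpha,x)^2}.
\end{equation}
Here $\A$ is a {\em configuration}: a finite set of non-proportional vectors spanning a real Euclidean space $V$, with multiplicities $m_\alpha>0$. Its {\em rank} is $n=\dim V$. Only the hyperplanes $\alpha^\perp$ matter, so we identify proportional vectors when speaking of membership in $\A$. Differentiation shows that
\begin{equation}\label{Psi}
\Psi(x)=e^{-(x,x)/2}\prod_{\alpha\in\A}(\alpha,x)^{m_\alpha}
\end{equation}
is an eigenfunction of $H$ if and only if
\begin{equation}\label{main}
\sum_{\alpha\neq\beta}\frac{m_\alpha m_\beta(\alpha,\beta)}{(\alpha,x)(\beta,x)}=0 .
\end{equation}
The eigenvalue is then $n+2\sum m_\alpha$. This cancellation of three-body terms is the basis of the solution method of Halln\"as and Langmann \cite{HL}.

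We call $\alpha\in\A$ a {\em mirror} if the reflection $s_\alpha$ preserves $\A$ and its multiplicities. We call $\A$ {\em admissible} if (\ref{main}) holds and every $\alpha$ with $m_\alpha\neq1$ is a mirror. This is the rational form of the axioms of Sergeev and Veselov \cite{SV}; see \cite[Section~3]{BC}.

Vectors of multiplicity one do not contribute to (\ref{H}). For admissible $\A$, the operator $H$ is therefore the Calogero Hamiltonian of a finite reflection group \cite{OP}, and $\Psi$ is its groundstate times a product of linear forms. If the group is a product, the eigenvalue equation for $\Psi$ is a kernel identity between two Calogero models. The identities relating the couplings $\lambda$ and $1/\lambda$ in \cite[Remark~5.2]{HL} are of this kind. Our aim is to find all admissible configurations.

To state the result, call $\A$ {\em irreducible} if it is not a union of two non-empty orthogonal parts, and {\em Coxeter} if all its vectors are mirrors. Each row of Tables~\ref{t1} and \ref{t2} gives a root system $R$ with multiplicities and a vector $\beta$. It defines the configuration $R\cup W\beta$ in its own span, where $W$ is the reflection group of $R$ and $W\beta$ has multiplicity one. Roots of multiplicity zero are then omitted.

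In the tables, $B_p(k,a)$ and $F_4(k,a)$ have multiplicity $k$ on $e_i\pm e_j$ and $a$ on $e_i$. The system $G_2(k,a)$ has multiplicity $k$ on $\epsilon_i-\epsilon_j$ and $a$ on $\epsilon_i$, where $\epsilon_1,\epsilon_2,\epsilon_3$ are unit vectors with sum zero. Primes refer to the second factor, and the $\omega_i$ are the fundamental weights of \cite{Bou}.

\begin{table}[ht]\footnotesize
\begin{tabular}{llll}
 & $R$ & $\beta$ & conditions\\ \hline
$A(p,q)$ & $A_{p-1}(k)\times A_{q-1}(\frac1k)$ & $e_1-\sqrt k\,e_1'$ & \\
$BC(p,q)$ & $B_p(k,a)\times B_q(\frac1k,b)$ & $e_1+\sqrt k\,e_1'$ & $2a+1=k(2b+1)$\\
$D$ & $A_1(a_1)\times A_1(a_2)\times A_1(a_3)$ & $\sum e_i/\sqrt{a_i+1}$ & $\sum\frac1{a_i+1}=2$\\
$G(b)$ & $G_2(b,3b+2)\times A_1(c)$ & $\epsilon_1+\sqrt{(3b+1)/2}\,e'$ & $c=\frac{9b+9}{6b+2}$\\
$AB$ & $B_3(k,2k+1)\times A_1(b)$ & $e_1+e_2+e_3+\sqrt{4k+1}\,e'$ & $b=\frac{1-2k}{4k+1}$\\
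$X_3(k)$ & $B_3(k,2k+\frac12)$ & $e_1+e_2+e_3$ & \\
$X_4$ & $A_2(k)\times A_2(l)$ & $\omega_1/\sqrt{k+1}+\omega_1'/\sqrt{l+1}$ & $\frac1{k+1}+\frac1{l+1}=\frac32$\\ \hline
\end{tabular}
\smallskip
\caption{The families. Here $k,l>0$ and $a,b,a_i\geq0$.}\label{t1}
\end{table}

\begin{table}[ht]\footnotesize
\begin{tabular}{rlll}
 & $R$ & $\beta$ & types (Section~\ref{sec22})\\ \hline
1 & $A_5(\frac12)$ & $\omega_3$ & $\{\frac12,0\}$\\
2 & $D_6(\frac12)$ & $\omega_6$ & $\{\frac12,0\}$\\
3 & $E_7(\frac12)$ & $\omega_7$ & $\{\frac12,0\}$\\
4 & $A_5(\frac13)$ & $\omega_2$ & $\{\frac13,0\},\{1,0\}$\\
5 & $E_6(\frac13)$ & $\omega_1$ & $\{\frac13,0\},\{1,0\}$\\
6 & $B_5(\frac14,\frac32)$ & $e_1+\dots+e_5$ & $\{\frac14,0\},\{\frac32,0\}$\\
7 & $B_6(\frac12,2)$ & $e_1+\dots+e_6$ & $\{\frac12,0\},\{2,0\}$\\
8 & $B_4(\frac12,2)\times A_1(\frac12)$ & $e_1+\dots+e_4+\sqrt2\,e'$ & $\{\frac12,0\},\{2,0\}$\\
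9 & $B_4(2,\frac92)$ & $e_1+e_2+e_3$ & $\{2,0\},\{2,\frac92\}$\\
10 & $B_3(2,\frac12)\times A_1(\frac92)$ & $e_1+e_2+e'$ & $\{\frac12,0\},\{2,0\},\{2,\frac92\}$\\
11 & $F_4(2,\frac12)\times A_1(\frac92)$ & $e_1+e_2+e'$ & $\{\frac12,0\},\{2,0\},\{2,\frac92\}$\\
12 & $G_2(\frac13,3)\times G_2(\frac13,3)$ & $\epsilon_1+\epsilon_1'$ & $\{\frac13,0\},\{3,0\},\{1,0\},\{3,3\}$\\ \hline
\end{tabular}
\smallskip
\caption{The isolated configurations.}\label{t2}
\end{table}

\begin{theorem}\label{thm1}
An irreducible configuration of rank at least three is admissible if and only if it is Coxeter or is isometric to a configuration in Table~\ref{t1} or Table~\ref{t2}.
\end{theorem}

\noindent (The proof occupies Sections~\ref{sec2}--\ref{sec4}. Rank two is classical; see Lemma~\ref{jacobi}.)

\medskip

The same list answers a question about integrability. Consider
\begin{equation*}
L=-\Delta+\sum_{\alpha\in\A}m_\alpha(m_\alpha+1)\frac{(\alpha,\alpha)}{(\alpha,x)^2},
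\end{equation*}
whose couplings $m_\alpha(m_\alpha+1)$ are arbitrary positive numbers. We call $L$ {\em completely integrable} if it commutes with $n$ pairwise commuting differential operators that have rational coefficients and algebraically independent constant principal symbols.

\begin{theorem}\label{thm2}
Suppose that no multiplicity is an integer greater than one. Then $L$ is completely integrable if and only if $\A$ is admissible. For irreducible $\A$ of rank at least three, this happens exactly in the cases listed in Theorem~\ref{thm1}.
\end{theorem}

No symmetry of $\A$ is assumed in Theorem~\ref{thm2}, and neither theorem assumes that the vectors lie in a lattice.

The first five families are the deformed root systems that Sergeev and Veselov obtained from Lie superalgebras \cite{SV}, following the examples in \cite{CFV}. The family $X_3$, the member $k=l=1/3$ of $X_4$, and Table~\ref{t2} arise from Feigin's restrictions of exceptional root systems \cite{F}. We have not found the family $X_4$ in the literature. It gives a one-parameter family of integrable operators in four variables, and also a kernel identity. Let $H_k$ be the three-body Calogero Hamiltonian with coupling parameter $k$ on the plane $x_1+x_2+x_3=0$, with groundstate $\psi_k$. If $\frac1{k+1}+\frac1{l+1}=\frac32$, then
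\begin{equation*}
\bigl[H_k(x)+H_l(y)-22-6k-6l\bigr]\,\psi_k(x)\psi_l(y)\prod_{i,j=1}^3\bigl(\sqrt{l+1}\,x_i+\sqrt{k+1}\,y_j\bigr)=0 .
\end{equation*}

Earlier classification results concern special multiplicities or two dimensions. Equal multiplicities lead to Coxeter configurations \cite{VSC}. If no multiplicity is an integer, Taniguchi's theorem \cite{T1} places an integrable configuration inside a root system. Planar configurations are studied in \cite{CFV,T2,Mu,FJ}. Berest and Chalykh \cite{BC} proved a general sufficient condition for integrability, which we use, and they state both the description of the integrable operators $L$ and the classification of their configurations as open problems. Our results settle the real repulsive case of the first problem away from the couplings $6,12,20,\ldots$; see Remark~\ref{rem1} for what remains.

Section~\ref{sec2} fixes notation, treats the plane and verifies the tables. Section~\ref{sec3} contains the main step, the classification in rank three, which we obtain from spherical geometry. Section~\ref{sec4} treats higher rank, and Section~\ref{sec5} contains concluding remarks. Theorem~\ref{thm2} is proved in Appendix~\ref{appA}.

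\section{Planar configurations and the examples}\label{sec2}
The left side of (\ref{main}) has degree $-2$ and at most simple poles. It therefore vanishes if and only if, for each $\alpha\in\A$,
\begin{equation}\label{res}
\sum_{\beta\neq\alpha}m_\beta\frac{(\alpha,\beta)}{(\beta,x)}=0\quad\text{on }\alpha^\perp .
\end{equation}
This is automatic if $\alpha$ is a mirror. Terms from different planes through $\alpha$ have different poles, so (\ref{res}) must hold in each plane separately. In particular, the vectors of an admissible configuration lying in a subspace form an admissible configuration. For lines in a plane with polar angles $\varphi_j$, the condition reads
\begin{equation}\label{cot}
\sum_{i\neq j}m_i\cot(\varphi_i-\varphi_j)=0\quad\text{for all }j.
\end{equation}

\subsection{Angles}\label{sec21}
\begin{lemma}\label{jensen}
Assume (\ref{cot}). Let two adjacent lines have multiplicities $m_1,m_2$ and angle $\delta$, and let $N$ be the total multiplicity of the other lines. Then $\delta\leq90\dg$ and
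\begin{equation*}
\cos^2\delta\geq\frac{N^2}{(N+m_1)(N+m_2)},
\end{equation*}
with equality in the last formula exactly when there are at most three lines.
\end{lemma}
\begin{proof}
Put the two lines at angles $0$ and $\delta$. Set $c=\cot\delta$, and $t_i=\cot\varphi_i<c$ for the other lines. Then (\ref{cot}) gives $\sum m_it_i=-m_2c$ and $m_1c=\sum m_i(1+ct_i)/(c-t_i)$. The first relation shows that $c>0$ if $N>0$ and that $c=0$ otherwise. Jensen's inequality in the second gives $c^2(m_1m_2+m_1N+m_2N)\geq N^2$, with the stated case of equality.
\end{proof}

We call a vector or line {\em plain} if its multiplicity $m$ is $1$, {\em marked} if $m\neq1$, and {\em light} if $m<1$. The next lemma goes back to Stieltjes \cite[Section~6.7]{Sz}; compare \cite{FJ}.

\begin{lemma}\label{jacobi}
In an admissible planar configuration without marked lines all angles are equal. If there are marked lines, they cut the plane into sectors of angle $\pi/q$. In a sector whose sides have multiplicities $a,b$, the plain lines lie at the zeros of a Jacobi polynomial $P_j^{(a-1/2,b-1/2)}(\cos q\varphi)$. Conversely, all these configurations are admissible (with $a=b$ if $q$ is odd).
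\end{lemma}
\begin{proof}
Comparing poles and limits at $i\infty$ shows that (\ref{cot}) is equivalent to
\begin{equation}\label{ode}
f''+Qf=0,\quad f=\prod_j\sin^{m_j}(\varphi-\varphi_j),\quad Q=\Bigl(\sum_j m_j\Bigr)^2-\sum_j\frac{m_j(m_j-1)}{\sin^2(\varphi-\varphi_j)}.
\end{equation}
Without marked lines $Q$ is constant. Otherwise $f=\sin^a(q\varphi/2)\cos^b(q\varphi/2)P(\cos q\varphi)$ with a polynomial $P$, and (\ref{ode}) is Jacobi's equation for $P$.
\end{proof}

Thus a sector with $a=b$ is symmetric about its bisector. If a right-angled sector contains a single plain line, its angle $\theta$ with the side of multiplicity $a$ satisfies
\begin{equation}\label{tan}
\tan^2\theta=\frac{2a+1}{2b+1}.
\end{equation}
By (\ref{cot}), this also holds for $b=0$ and $b=1$.

A planar configuration with one marked line and $j$ plain lines is said to have {\em type} $S_j$, or {\em order} $j$; it is light if its marked line is. One with at least two marked lines is a {\em corner}. A {\em base angle} is an angle between a marked line and an adjacent plain line. A {\em gap} is an angle between adjacent plain lines.

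\begin{lemma}\label{ang}
Consider an admissible planar configuration with a marked line of multiplicity $m$, and put $\sigma=1/(m+1)$.
\begin{enumerate}
\item[(a)] For $S_2$, the base angle $\theta$ and gap $\gamma$ satisfy $\cos^2\theta=\sigma/2$ and $\cos\gamma=1-\sigma$. For $S_3$, we have $\tan^2\theta=(2m+1)/3$ and $\gamma=90\dg-\theta$.
\item[(b)] The base angle of $S_j$ strictly decreases with $j$, and a base angle in a corner is smaller than that of $S_2$. In particular, a base angle on a light line is $90\dg$ or less than $60\dg$.
\item[(c)] A gap of at least $45\dg$ occurs only in $S_2$ and light $S_3$. A gap above $60\dg$ occurs only in light $S_2$.
\item[(d)] In $S_j$, a plain line whose two adjacent angles are equal is perpendicular to the marked line.
\item[(e)] Except in $S_2$, a base angle and an adjacent gap sum to at most $90\dg$.
\end{enumerate}
\end{lemma}
\begin{proof}
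Part (a) follows from (\ref{tan}), and (e) from symmetry. Part (b) follows from the interlacing of Jacobi zeros and from Lemma~\ref{jensen}.

For (c), a gap of at least $45\dg$ requires $N\leq1+\sqrt2$ in Lemma~\ref{jensen}. Outside $S_2$ and $S_3$, a configuration with a gap has at least four plain lines. It would then have exactly four, and its marked lines would be light. But then $Q>16$, and Sturm comparison makes all gaps less than $45\dg$. Now use (a).

For (d), put the marked line at $0$ and the plain line at $\varphi<\pi/2$. Then $Q(\varphi+t)-Q(\varphi-t)$ has a fixed sign for $0<t<\varphi$. By Sturm comparison, $f(\varphi+t)$ and $f(\varphi-t)$ have different first positive zeros. (Their Wronskian tends to zero at a common zero even if it is the singular point, since $m>0$.)
\end{proof}

\subsection{The examples are admissible}\label{sec22}
For the configurations in the tables it suffices to check (\ref{res}) for the vector $\beta$. Let $\beta'\in W\beta$, $\beta'\neq\pm\beta$, and let $a,b\geq0$ be the multiplicities of $\beta-\beta'$ and $\beta+\beta'$. The terms of (\ref{res}) belonging to $\beta'$ and $\beta\mp\beta'$ cancel if and only if
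\begin{equation}\label{crit}
(2a+1)|\beta-\beta'|^2=(2b+1)|\beta+\beta'|^2 .
\end{equation}
We then say that these vectors and $\beta$ form a plane of {\em type} $\{a,b\}$. Every root $\alpha$ not orthogonal to $\beta$ occurs in exactly one such group, the one with $\beta'=s_\alpha\beta$.

Substitution of the vectors $\beta'$ shows that (\ref{crit}) holds in every case. The types other than $\{0,0\}$ are listed in Table~\ref{t2}, and for the families they are
\begin{align*}
&A:\ \{k,0\},\{\tfrac1k,0\}; &&BC:\ \{k,0\},\{\tfrac1k,0\},\{a,b\};\\
&D:\ \{a_i,0\}; &&G:\ \{b,0\},\{3b+2,0\},\{3b+2,c\};\\
&X_3:\ \{k,2k+\tfrac12\}; &&AB:\ \{k,0\},\{2k+1,0\},\{b,0\};\\
&X_4:\ \{k,0\},\{l,0\},\{1,0\}.
\end{align*}
In $X_4$ and in rows 4, 5 and 12, a plane of type $\{1,0\}$ consists of three vectors of $W\beta$ with sum zero. This proves the ``if'' part of Theorem~\ref{thm1}.

\section{The classification in rank three}\label{sec3}
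In this section $\A$ is irreducible and admissible of rank three. We show that it is Coxeter, $A(3,1)$, $BC(2,1)$, $D$, $G(b)$ or $X_3(k)$. Note that $A(2,2)$ is $D$ with $a_3=0$. If there are no marked vectors then $\A$ is Coxeter by Lemma~\ref{jacobi}, so we assume that there are some.

\subsection{Chambers and cells}\label{sec31}
The planes $\alpha^\perp$ meet the unit sphere in great circles, which we call {\em lines}. These divide the sphere into vertices, edges and {\em chambers}. Section~\ref{sec21} applies at each vertex. A vertex on exactly two lines is {\em double}.

By Lemma~\ref{jensen}, all angles are at most $90\dg$, with equality exactly at double vertices. Hence all chambers are triangles. No chamber has two right angles. Indeed, its third vertex would be the pole of the opposite line. Passing along this line from chamber to chamber, we would find that all its vertices are double, so $\A$ would be reducible. Thus {\em double vertices are never adjacent}, and all edges are shorter than $90\dg$. Since its angle sum exceeds $180\dg$, each chamber has a {\em wide} angle, meaning one above $60\dg$.

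Fix a {\em cell} $F$, that is, a fundamental domain bounded by marked lines for the group generated by the marked reflections. It is a hemisphere, a lune of angle $180\dg/q$, or a Coxeter triangle of type $(2,2,q)$ or $(2,3,q)$, with $q=3,4,5$ in the last case. Two sides meeting at an angle $180\dg/q$ with $q$ odd have equal multiplicities. The vertices in $F$ are interior vertices, at which all angles are equal, side vertices of type $S_j$, and the corners of $F$.

The chambers in $F$ determine $\A$. If $F$ is a lune with $q$ even, the chambers covering its northern half suffice, because $-1$ is a symmetry and hence so is the reflection in the equator.

Take a corner $o$, of angle $\Theta$, as north pole. A great circle at distance $d$ from $o$, with nearest point at longitude $0$, meets the meridian of longitude $\phi$ at an angle $\delta$ given by
\begin{equation}\label{clair}
\cos\delta=\cos d\,|\sin\phi| .
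\end{equation}
It reaches the equator at longitude $90\dg$. By unfolding, the same holds for a path reflected in the two sides through $o$. If $F$ is a triangle, the equator of $o$ misses its interior; for type $(2,3,q)$ it misses $F$ altogether.

An {\em ear} is a chamber with two marked sides. We shall use the following fact.
\begin{itemize}
\item[(E)] If an ear has a right angle at the corner $o$ and its other two vertices have type $S_2$, then the third vertex of the chamber across its plain side lies on the equator of $o$.
\end{itemize}
Indeed, the other two sides of that chamber lie on lines exchanged by the half-turn about $o$.

Now let $v$ have type $S_2$, with parameter $\sigma$, and let $uvw$, $wvw'$, $w'vu'$ be its chambers in $F$. Let $x,y$ be the angles of $wvw'$ at $w,w'$, and let $\xi,\hat u$ be the angles of $uvw$ at $w,u$. The cosine rule for angles, applied on both sides of $vw$, gives
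\begin{equation}\label{T}
\sqrt{2\sigma}\cos\hat u=\frac{\sin\xi}{\sin x}\bigl(\cos y+(1-\sigma)\cos x\bigr)-\sigma\cos\xi .
\end{equation}
Two special cases are
\begin{align}
\sqrt{2\sigma}\cos\hat u&=\cos y+(1-2\sigma)\cos x&&\text{if }\xi=x,\label{T1}\\
2\sqrt{\sigma\sigma'}\cos\hat u&=1+\cos y-\sigma-\sigma'&&\text{if $uvw$ is an ear and $w$ has type $S_2$},\label{T2}
\end{align}
where $\sigma'$ is the parameter of $w$.

A {\em chord} is a plain edge in $F$ with both ends on the boundary. A boundary vertex is {\em single} if it lies on exactly one plain edge in $F$; it is then double or a corner. A {\em piece at $o$} is a triangle $oBC$ without interior vertices, cut off from $F$ by a chord $BC$ joining two side vertices. In a piece, or in a cell without interior vertices, adjacency of chambers defines a tree that ends in ears. In a piece or a lune this tree is a path. We number its chords $c_1,\dots,c_N$, starting from the ear at $o$, so that $c_N=BC$ in a piece.

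\begin{lemma}\label{chord}
Let $N\geq2$ in a piece, or in a lune without interior vertices. Then $c_1$ has a double end, and each vertex lies on at most three of the $c_i$. If a vertex lies on three of them and has order three, the middle one lies on the equator of $o$.
\end{lemma}
\begin{proof}
All $c_i$ join the two sides through $o$, and consecutive ones share an end. The end of $c_1$ not on $c_2$ is single, hence double. If three consecutive chords share an end, the far end of the middle one is double for the same reason. Four such chords would give adjacent double vertices. At a vertex of order three, the middle chord is perpendicular to both sides.
\end{proof}

Let $p_0$ be the double end of $c_1$, and put $d=|op_0|$. As long as the vertices passed have type $S_2$, the chords $c_j=p_{j-1}p_j$ form a reflected path. By (\ref{clair}), the base angle $\theta_j$ at $p_j$ satisfies
\begin{equation}\label{path}
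\cos\theta_j=\cos d\,\sin j\Theta .
\end{equation}

\subsection{Interior vertices with at least three lines}\label{sec32}
Let $w$ be an interior vertex with $r\geq3$ lines, and put $x=180\dg/r$. The sides opposite to $w$ in the $2r$ chambers at $w$ form its {\em link}. A chamber is {\em plain} if its three sides are. By Lemma~\ref{ang}(c), a wide angle of a plain chamber lies at an interior double vertex or at a light $S_2$.

\medskip\noindent{\em Case 1: a plain chamber $wvw'$ has a light $S_2$ vertex $v$.}
The wide angle of $uvw$ is at $u$, so $u$ is double by Lemma~\ref{ang}(b). Formula (\ref{T1}) and the angle sum of $uvw$ give
\begin{equation*}
\cos y=(2\sigma-1)\cos x,\qquad \tfrac12<\sigma<\min(1,2\sin^2x).
\end{equation*}
Hence $r\leq5$ and $45\dg<y<90\dg$, and $y>60\dg$ unless $r=4$.

Suppose that $w'$ is not of type $S_2$. Then $r=4$, and $w'$ is an interior triple vertex or a light $S_3$. If the two angles at $w'$ adjacent to $w'v$ are equal, then $u'$ is double too, and $\cos x=(2\sigma-1)\cos y$, which is impossible. Otherwise $w'vu'$ is an ear with angle $90\dg-y<45\dg$ at $w'$, so the corner $u'$ is right. Then (\ref{T}) gives $\cos y(\cos x+\cos y)=\sigma$, that is $\sigma=1$, which is also impossible.

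So $w'$ has type $S_2$, with $\sigma'=1-\cos y$. By (\ref{T2}), the angle at the corner $u'$ has cosine $(\cos x-\frac12)\sqrt{\sigma/\sigma'}$. For $r=4,5$ this lies strictly between $0$ and $0.4$, so it is not of the form $\cos(180\dg/q)$. Therefore $r=3$, the corner $u'$ is right, and $\sigma+\sigma'=3/2$. By (E), $w$ lies on the equator of $u'$. Thus $F$ is a lune whose equator is the line $wu$, and $\A$ is $D$ with $a_3=1$.

\medskip
Outside Case 1, the plain edges of the link come in collinear pairs $CA$, $AC'$, where $A$ is an interior double vertex. We call $C,C'$ {\em tips}. The four chambers at $A$ form a quadrilateral $wCB'C'$, symmetric in the line $wA$. Its two equal angles at $B'$ are at most $60\dg$; at a side vertex this follows from Lemma~\ref{ang}(c),(d). Consequently
\begin{equation}\label{tip}
\gamma:=\angle wCA>90\dg-x\geq30\dg,\qquad \angle ACB'>30\dg .
\end{equation}
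Let $CU$ and $C'U'$ be the next edges of the link.

\medskip\noindent{\em Case 2: a tip $C$ has type $S_2$.}
Its multiplicity $m$ exceeds $1$. By (\ref{T1}), the base angle at $U$ has cosine $(1-2\sigma)\cos x/\sqrt{2\sigma}>0$. So Lemma~\ref{ang}(b) gives
\begin{equation}\label{U}
(1-2\sigma)\cos x\geq\sigma,
\end{equation}
with equality if $U$ has type $S_2$. Also $\sigma>1-\sin x$ by (\ref{tip}). These two inequalities force $r=3$.

The edge $CB'$ is marked, so $B'$ is a corner by Lemma~\ref{ang}(d). The two angles at $C'$ equal those at $C$, so $C'$ has type $S_2$ with the same $m$, by Lemma~\ref{ang}(c),(e). Thus $B'A$ bisects the corner angle $180\dg/q$, and (\ref{T}) gives $m+1=8\cos^2(90\dg/q)$. On the reflected path that starts at $A$, the vertices $w$ and $U$ have longitudes $180\dg/q$ and $270\dg/q$.

If $q=2$, then $m=3$ and $w$ lies on the equator of $B'$. So $F$ is a lune, and the chambers found cover its northern half. This is $BC(2,1)$ with $(k,a,b)=(3,1,0)$.

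If $q\geq3$, then $m\geq5$. If $U$ were a tip, it would have a gap above $30\dg$, and hence at most three plain lines by Lemma~\ref{jensen}. But $S_3$ has such a gap only for $m<4$, and equality in (\ref{U}) requires $m=3$. So both link edges at $U$ are marked, and $U$ is a corner. The same holds for $U'$. The cell is then isosceles with apex angle at most $60\dg$, so $U$ lies on the equator of $B'$. Hence $q=3$ and $m=5$, and (\ref{tan}) at $U$ shows that $\A=G(1)$.

\medskip\noindent{\em Case 3: no tip has type $S_2$, and the link has a marked edge.}
Suppose that the link also has a plain edge, and choose a tip $C$ with $CU$ marked. Base angles of the link at tips are less than $60\dg$, by (\ref{tip}) and Lemma~\ref{ang}(e). So $wCU$ is wide at $U$, and $U$ is not a tip. Nor is $U$ a corner, since its two angles would each exceed $30\dg$ and have sum at most $90\dg$. Hence $U$ is double and $\angle wCU=\gamma$. By Lemma~\ref{ang}(d), $C$ is a corner. But its three consecutive angles each exceed $30\dg$, a contradiction.

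So the link is the boundary of $F$, and its vertices are double vertices or corners. This forces $r=3$, with three of each kind in alternation. The six chambers are congruent, so $F$ is equilateral and hence an octant. By (\ref{tan}) its sides have equal multiplicities, and $\A$ is Coxeter of type $B_3$.

\medskip\noindent{\em Case 4: Case 1 never occurs, and the link of every such $w$ is plain.}
Each link is then a regular polygon whose vertices are the tips. Suppose that a tip $C$ is interior. Then the four chambers at $A$ are congruent, so $C'$ has three consecutive angles equal to $\gamma>30\dg$. By Lemma~\ref{ang}(d), $C'$ is interior too. Thus all neighbours of $w$ are interior, and the same argument applies to each tip. Continuing, we never reach a marked line, which is absurd.

So all tips lie on the boundary, no two on the same side. Hence $r=3$, and by Lemma~\ref{ang}(d) the sides of $F$ are perpendicular to the edges from $w$ to the tips. Therefore $F$ is equilateral, so it is an octant, and $\tan^2\gamma=1/2$. The vertex $B'$ lies on a median and is interior or a corner.

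If $CB'$ were plain, then $C$ would have order at least five and $\angle ACB'<45\dg$. The gap at $B'$ would exceed $45\dg$, so $B'$ would be an interior triple vertex. Then $\angle ACB'=\gamma$, contradicting Lemma~\ref{ang}(d). Thus the tips have type $S_3$ with $m=5/2$, and $\A=X_3(1)$.

\subsection{Interior double vertices}\label{sec33}
Now suppose that all interior vertices are double, and let $A$ be one. Its four chambers form a quadrilateral $BCB'C'$ with vertices on the boundary of $F$ and plain diagonals $BB'$, $CC'$. Two of these vertices lie on a common side, so at least one edge is marked. Each plain edge has an end at which its chamber has a gap above $45\dg$. That end is an $S_2$ or a light $S_3$.

\medskip\noindent{\em Case 1: for some $A$, two opposite edges $BC'$ and $B'C$ are marked.}
Their sides meet at a corner $o$, and we label the vertices so that $BC$ is the edge nearer to $o$. In a lune we choose $o$ so that $oBC$ contains no equatorial chord. Any interior vertex of $oBC$ is again of the present kind, so we may assume that $oBC$ is a piece. One of $B,C$, say $B$, lies on only one chord of the piece and has type $S_2$. The vertex $C$ lies on $j\leq3$ chords of the piece and has order $j+1$. By Lemma~\ref{chord}, the other side vertices of the piece have order at most two.

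If $j=3$, the three chords at $C$ end at vertices of types $S_2,S_1,S_2$. The two chambers between them are congruent, contradicting Lemma~\ref{ang}(d) at $C$.

If $j=2$, the chord $CB$ is perpendicular to the side at $C$. Formula (\ref{T1}) at $B$, with $y=90\dg$, shows that the vertex preceding $B$ on its side is not double. It is therefore a vertex $p_i$ of type $S_2$, with $0<i\Theta<180\dg$. Its base angle equals that at $B$, so $\cos d\sin i\Theta=\cos|oC|\sin\Theta$. This is impossible, since $|oC|>d$ and $\sin i\Theta\geq\sin\Theta$.

Hence $oBC$ is an ear with two $S_2$ vertices, and (\ref{T2}) gives $\sigma+\sigma'+2\sqrt{\sigma\sigma'}\cos\Theta=1$. The Gram determinant of the ear is then $\frac12-\cos^2\Theta$. As it is positive, $\Theta$ is $90\dg$ or $60\dg$.

In the first case $\sigma+\sigma'=1$, and $A$ lies on the equator by (E). So $F$ is a lune and $\A=A(2,2)$. In the second case both multiplicities are $2$. By (\ref{clair}), $B'$ and $C'$ lie on the equator, and their base angles satisfy $\tan^2\delta=1/2$. By (\ref{tan}) the equator has multiplicity $9/2$, so $\A=G(0)$.

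\medskip
We may now assume that Case 1 does not occur.

\medskip\noindent{\em Case 2: only $B'C'$ is marked.}
The vertices $B,C$ lie on the other two sides, so none of the four vertices is a corner. Both $B$ and $C$ have order at least three. Hence one of them is an $S_3$ whose middle line is the diagonal. The quadrilateral is symmetric in this diagonal, which contradicts Lemma~\ref{ang}(d) at the opposite vertex.

\medskip\noindent{\em Case 3: exactly $B'C$ and $B'C'$ are marked.}
Then $B'$ is a corner, and $B$ is a side vertex of order at least three on the opposite side. We claim that the quadrilateral is symmetric in $BB'$ and that $C,C'$ have type $S_2$. Note that the symmetry makes $F$ isosceles with altitude $B'B$, by Lemma~\ref{ang}(d). Then either $F$ has type $(2,2,q)$ and $|B'B|=90\dg$, or it has type $(2,3,3)$, the corner $B'$ is right and $|B'B|=45\dg$.

If $B$ is a light $S_3$, the symmetry is clear. For type $(2,2,q)$ the angle $BCB'$ is obtuse, so $C$ has type $S_2$ by Lemma~\ref{ang}(e). For type $(2,3,3)$ the vertex $C$ is light with base angle above $45\dg$, so it again has type $S_2$.

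Otherwise each of $C,C'$ is an $S_2$ or a light $S_3$; let $m,m'$ be their multiplicities. The ratio $\tan\theta/\tan\gamma$ equals $\tan|AB'|/\tan|AB|$ at both. It is $m$ for $S_2$ and $(2m+1)/3$ for $S_3$. If $C$ were a light $S_3$, then $\angle AB'C>45\dg$. So $B'$ would be right, with $m>m'$ by (\ref{tan}). Also the base angle at $C'$ would exceed $45\dg$, so $C'$ would be an $S_2$ with $m'=(2m+1)/3>m$. Hence both have type $S_2$ and $m=m'$, which proves the claim.

The vertex $B$ has longitude $\Theta$ on the reflected path starting at $A$, where $\Theta$ is the angle of $F$ at $B'$. Thus $|B'B|=90\dg$ if and only if $\Theta=90\dg$, and so $F$ is an octant. The pieces at the other two corners are single chambers, since by Lemma~\ref{chord} their ears would otherwise have two right angles. This is $BC(2,1)$ with $a=1$.

\subsection{Cells without interior vertices}\label{sec34}
If there are no chords, $\A$ is Coxeter. Otherwise the tree of chambers has two or three ends.

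\medskip\noindent{\em Case 1: three ears.}
The cell consists of a plain chamber $v_1v_2v_3$ and three pieces. As above, a piece at a right corner is a single chamber.

Let $F$ have type $(2,2,q)$, with $v_3$ between the two right corners and third corner $o$. Then $v_3$ has type $S_2$, and so has one of the others, say $v_2$. The three sides of the plain chamber thus lie on lines at the same distance from $o$. So the two adjacent lines $v_1v_2$ and $v_1v_3$ are mirror images, and $v_1$ has type $S_2$ as well. By (\ref{T2}), the cosine of each corner angle is a positive multiple of $2-\sigma_1-\sigma_2-\sigma_3$. Hence this number vanishes, $F$ is an octant, and $\A=D$.

We show that type $(2,3,q)$ is impossible. Let $o$ be a corner of $60\dg$, let $v_1$ lie on the leg through $o$, and let $v_3$ lie on the hypotenuse. These two sides have equal multiplicities. By (E), $v_1$ and $v_2$ do not both have type $S_2$. So if $v_1$ has type $S_2$, then $v_2$ lies on several chords of the third piece, and $v_3$ on only one.

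If the piece at $o$ is a single chamber, it follows that $v_1$ and $v_3$ have type $S_2$ and $v_2$ does not. One of $v_1,v_3$ carries the wide angle of $v_1v_2v_3$, so both are light. Then the ear at $o$ has no wide angle, a contradiction.

So the piece has $N\geq2$. The vertex $p_1$ is not an $S_2$, because longitude $120\dg$ is beyond the equator. By Lemma~\ref{chord} and its proof, $N=2$ and $p_1$ is one of $v_1,v_3$. Call the other one $v$. We claim that $p_1$ has type $S_3$ and $v$ has type $S_2$. For $p_1=v_3$ this follows from the count of chords above. For $p_1=v_1$, the vertex $p_1$ has order three, and the base angle at $v$ has cosine $\cos|op_1|\sin60\dg<\cos\theta_1$; now use Lemma~\ref{ang}(b).

Formula (\ref{T1}) at $v$ gives $\cos y=(2\sigma-1)\cos x$, where $x$ is the gap at $p_1$ and $y$ the gap at $v_2$. Hence $v$ is light and $y>x>45\dg$. If $v_2$ has type $S_2$, the third piece is an ear with base angles below $60\dg$ and $67.5\dg$. Then $q=3$, all sides are light, and this ear has no wide angle. If $v_2$ is a light $S_3$, the chamber across $v_2v_3$ has a double vertex. The next chamber is an ear with angles $90\dg$, $90\dg-y$ and $180\dg/q$. Again $q=3$, so all sides have equal multiplicities and $y=x$. Both alternatives are contradictory.

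\medskip
In the remaining cases the tree is a path, with ears at two corners $o,o'$ and chords $c_1,\dots,c_N$. The third corner, if there is one, is denoted by $o''$.

\medskip\noindent{\em Case 2: $F$ is a lune, or a triangle in which $o'$ is right.}
In the triangle, the single end of $c_N$ is not double, so it is $o''$. Then $N\geq2$ and all chords join the sides through $o$. The proof of Lemma~\ref{chord} shows that they form one reflected path ending at $p_N=o''$. In both situations $c_1$ has a double end, so $\Theta=180\dg/q$ with $q\geq3$.

For a cell with only one right angle we need $N\Theta<90\dg$, so $q=5$ and $N=2$. The last chord bisects the $60\dg$ corner $o''$. Computing $\cos|oo''|$ in two ways gives $\cot72\dg\cot30\dg=\cot36\dg\cot60\dg$, which is false.

So $F$ is a lune, or it has type $(2,2,q)$ with $q=2N$. For $1\leq j<q/2$ the vertex $p_j$ has type $S_2$, and (\ref{path}) gives
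\begin{equation*}
2(m_j+1)\cos^2d\,\sin^2j\Theta=1,
\end{equation*}
where $m_j$ is the multiplicity of the side containing $p_j$. Since $m_3=m_1$, and $m_2=m_1$ for odd $q$, we get $q\in\{3,4,6\}$.

For $q=3$ the path ends perpendicularly at $p_3$, and $\A=A(3,1)$. For even $q$ it meets the equator at $p_{q/2}$. If the equator has multiplicity $b\geq0$, then (\ref{tan}) gives $\tan^2d=(2m_{q/2}+1)/(2b+1)$. For $q=4$ we have $\tan^2d=m_1$, and $\A=BC(2,1)$. For $q=6$ we have $m_1=3m_2+2$ and $\tan^2d=(3m_2+1)/2$, so $\A=G(m_2)$.

\medskip\noindent{\em Case 3: $F$ has type $(2,3,q)$, and $o''$ is right.}
Let $o$ have angle $60\dg$. The altitude from $o''$ makes an angle $\phi$ with $o''o$, where $\cot\phi=2\cos(180\dg/q)$. The chord of either ear satisfies one of the following.
\begin{enumerate}
\item[(i)] It ends at $o''$.
\item[(ii)] It joins a double vertex to a side vertex $v$ of order at least three. The next chord ends at a single vertex adjacent to the double one. So $o''$ is single, and that chord is $vo''$.
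\item[(iii)] It joins a double vertex to an $S_2$. The reflected path then requires the corner angle to be $36\dg$.
\end{enumerate}

Suppose that (iii) occurs. The ear has smaller area than $F$, so its base angle at the $S_2$ is below $60\dg$, and all sides are light. Also $30\dg<\phi<45\dg$. If (ii) holds at $o$, then $vo''$ bisects the right angle. The gap at $v$ exceeds $45\dg$, so $v$ is an $S_3$ and the bisector is the altitude, which is false. If (i) holds at $o$, the wide angle of that ear is right, so $c_1$ is the altitude. By symmetry at $o''$, the next chamber has an angle below $30\dg$ there. It then has a base angle between $60\dg$ and $90\dg$, contradicting Lemma~\ref{ang}(b).

So (iii) does not occur. If (i) holds at both ears, all chords join $o''$ to double vertices, and $N=1$. Otherwise (ii) holds at both, $N=3$, and $v$ has type $S_3$. In either case the altitude is the only chord at $o''$. For $q=5$ this contradicts the symmetry at $o''$.

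For $N=1$, formula (\ref{tan}) shows that $\A$ is Coxeter of type $B_3$ if $q=3$, and is $X_3(k)$ if $q=4$. For $N=3$, the perpendiculars from $v$ to the legs make angles with the hypotenuse whose tangents are $\cos60\dg/\cos\phi$ and $\cos(180\dg/q)/\sin\phi$. These must agree, so $q=3$. Then $m=1/4$ by Lemma~\ref{ang}(a), and $\A=X_3(1/4)$. This completes the classification in rank three.

\section{The classification in higher rank}\label{sec4}
Let $\A$ be irreducible, admissible and not Coxeter, of rank $n\geq4$. Its mirrors form a root system $R$, with reflection group $W$. We call them {\em roots}, and call the other vectors {\em odd}. A plane is {\em irreducible} if it contains at least three vectors of $\A$; by Lemma~\ref{jensen}, two non-orthogonal vectors always span such a plane. Odd vectors are normalized to unit length.

\subsection{Planes through an odd vector}
\begin{lemma}\label{odd}
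Let $\beta$ be odd.
\begin{enumerate}
\item[(a)] Every irreducible plane through $\beta$ has a type $\{a,b\}$ as in Section~\ref{sec22}, with $\beta'\in W\beta$. Those of $\beta\pm\beta'$ that belong to $\A$ are roots, except possibly for type $\{1,0\}$. If $a=b$, then $R$ contains $G_2$.
\item[(b)] The vector $\beta$ and the roots not orthogonal to it span $V$.
\item[(c)] If $R\cup W\beta$ is admissible and $W\beta$ spans $V$, then $\A=R\cup W\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Sigma$ be the non-empty set of planes through $\beta$ in which $\beta$ is not a mirror. By irreducibility, each irreducible plane through $\beta$ lies, together with a member of $\Sigma$, in an irreducible subconfiguration of rank three. By Section~\ref{sec3}, this is a non-Coxeter member of one of five families. In each of these, the non-mirrors form one orbit under the marked reflections and no three are coplanar. The types are those listed in Section~\ref{sec22}, and $a=b>0$ occurs only for type $\{3,3\}$ in $G(1/3)$. If one of $\beta\pm\beta'$ in a plane with four vectors were odd, the same description applied to it would give type $\{1,1\}$, which does not occur. This proves (a).

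Each of these rank three configurations is spanned by two members of $\Sigma$. So every vector of $\A$ lies in the span of $\Sigma$ or is orthogonal to it. Hence $\Sigma$ spans $V$. Each member of $\Sigma$ contains a root not orthogonal to $\beta$, which gives (b).

For (c), a vector of $\A$ outside $R\cup W\beta$ is not orthogonal to some element of $W\beta$. By (a), it is the third vector in a plane containing two elements of $W\beta$ at $60\dg$ or $120\dg$. These two alone violate (\ref{cot}).
\end{proof}

By (c), it suffices to identify $(R,\beta)$ with a row of the tables. By (b), $\beta$ has non-zero projection on every component of $R$. Part (a) also gives the following rule.
\begin{itemize}
\item[($*$)] If $\beta'\in\pm W\beta$ and $0<(\beta,\beta')<1$, then either $\beta-\beta'$ is a root, or it is odd and $(\beta,\beta')=1/2$.
\end{itemize}
For a root $\alpha$, put $\sigma_\alpha=2(\alpha,\beta)^2/(\alpha,\alpha)$. For orthogonal roots $\alpha,\alpha'$ we have
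\begin{equation}\label{two}
(\beta,s_\alpha s_{\alpha'}\beta)=1-\sigma_\alpha-\sigma_{\alpha'} .
\end{equation}

\subsection{An odd vector lies in a plane with four vectors}
Write this vector as $\beta=xe+yf$, with orthogonal unit roots $e,f$, and put $t=y^2/x^2$. By (\ref{crit}), $t=(2m_e+1)/(2m_f+1)$.

Let $P$ be a plane containing $e$, orthogonal to $f$, whose roots form an irreducible system of rank two. We apply Section~\ref{sec3} to $P+\mathbb Rf$. There are two possibilities.
\begin{itemize}
\item $P$ has type $A_2$ or $G_2$. The subconfiguration is $G(b)$, and $m_e=3b+2=2t+1$. For $A_2$ we have $b=0$, since by Lemma~\ref{odd}(a) a plane with six vectors consists of roots.
\item $P$ has type $B_2$. The subconfiguration is $BC(2,1)$ with $k=t$, where $k=1$ is allowed, or it is $X_3$. In the latter case $e$ and $f$ lie in the same component of $R$.
\end{itemize}
Moreover, no three-dimensional subspace of $f^\perp$ containing $e$ meets $R$ in $A_3$. Otherwise $t=1/2$, and there would be two orthogonal roots at $60\dg$ to $e$ whose sum is not a root. Both would have $\sigma=1/3$, contradicting ($*$) and (\ref{two}).

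Suppose first that $e,f$ lie in the same component. Then $R$ is irreducible of rank $n$, and $m_e\neq m_f$ by Lemma~\ref{odd}(a). So $R$ is $B_n$ or $F_4$, and we may take $e$ along $e_1+e_2$ and $f=e_3$. Now $e$ lies in an $A_2$ orthogonal to $f$, so $(m_e,m_f)=(2,9/2)$. For $F_4$ the same argument would give $m_f=2$. The exclusion of $A_3$ leaves only $B_4$, which is row 9.

Otherwise $R=R_1\times R_2$, with $e\in R_1$ and $f\in R_2$. If neither $e$ nor $f$ lies in an $A_2$ or $G_2$, then both are coordinate vectors of systems of type $B$, and $\A=BC(p,q)$.

So let $e$ lie in an $A_2$ or $G_2$. A root at $60\dg$ to $e$ has $\sigma=x^2/2\leq1/3$. A root at $45\dg$ to $f$ would have $\sigma=y^2$, and (\ref{two}) would equal $x^2/2$, contradicting ($*$). If $f$ also lies in an $A_2$ or $G_2$, then $m_f=2/t+1$. This forces $t=1$ and gives row 12. Otherwise $R_2=A_1$ and $R_1$ has rank at least three, so $t=1/2$. The restrictions on $P$ and the exclusion of $A_3$ leave $R_1=B_3$ or $F_4$. These are rows 10 and 11.

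\subsection{All irreducible planes through odd vectors have three vectors}
Choose an odd $\beta$ whose component $\beta_0$ orthogonal to $R$ is as long as possible. Call a root {\em active} if it is not orthogonal to $\beta$. By (\ref{crit}), an active root has
\begin{equation*}
\sigma_\alpha=1/(m_\alpha+1)<1 .
\end{equation*}
So $\beta$ determines the multiplicities, and $\sigma_\alpha$ has just one non-zero value on each $W$-orbit. This excludes $F_4$ and $I_2(q)$ for $q\geq5$, and hence $H_3$ and $H_4$. Up to symmetry, the projection of $\beta$ on a component of $R$ is of one of three kinds:
\begin{itemize}
\item $\sqrt\sigma\,\omega$, for a minuscule weight $\omega$ of a simply laced system with roots of squared length $2$;
\item a multiple of $e_1$ in $B_p$, $p\geq2$ ({\em vector type});
\item a multiple of $e_1+\dots+e_p$ in $B_p$, $p\geq3$ ({\em spinor type}).
\end{itemize}
In the last two cases the values of $\sigma$ are $\mu$ and $2\mu$, for some $\mu<1/2$.

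A {\em free pair} is a pair of orthogonal active roots that do not lie in a common $B_2$. Their plane contains no other vector of $\A$. By ($*$) and (\ref{two}), each free pair $\alpha,\alpha'$ satisfies one of the following.
\begin{enumerate}
\item[(I)] $\sigma+\sigma'=1$.
\item[(II)] $\beta$ lies in the span of $\alpha,\alpha'$ and a third active root orthogonal to both. Then $\sigma+\sigma'+\sigma''=2$.
\item[(III)] $\sigma+\sigma'=3/2$, and $\beta+s_\alpha s_{\alpha'}\beta$ is an odd unit vector.
\end{enumerate}
In particular, $\sigma+\sigma'\geq1$. In case (III), $\beta_0=0$ by the choice of $\beta$. Also, by Lemma~\ref{odd}(b), no projection of $\beta$ on a component then lies in the span of $\alpha,\alpha'$.

We use the following facts from the tables of \cite{Bou}. The weight $\omega_1$ of $A_p$ has $|\omega|^2=p/(p+1)$ and no free pair. Every other minuscule weight, up to symmetry, has a free pair. For the vector weight of $D_p$, $p\geq3$, we have $|\omega|^2=1$, and for the rest $|\omega|^2\geq6/5$. The value $4/3$ occurs only in rows 4 and 5. Finally, $\omega$ lies in the span of one active root only for $A_1$, of two orthogonal active roots only for the vector weight of $D_p$, and of three only in rows 1--3.

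\medskip\noindent{\em A component has spinor type.}
The free pair $e_1+e_2,e_3$ has sum $3\mu<3/2$, so (I) or (II) holds. Note that another component on which $\beta$ projects along a root must be $A_1$, since vector type would give a free pair with sum less than $1$.

In case (II), either $p=3$ and the third root forms a second component, giving $AB$, or $p=5$ and $\mu=2/5$, giving row 6. The value $p=4$ would require $\mu=1/2$.

In case (I) we have $\mu=1/3$. If $p\geq4$, the pair $e_1+e_2,e_3+e_4$ has sum $4/3$ and satisfies (II). This gives row 7 or row 8. If $p=3$, an active root in another component would have $\sigma'\geq2/3$. Paired with $e_1+e_2$, it must satisfy (III), so $\sigma'=5/6$. Paired with $e_1$, it then satisfies none of (I)--(III). So $R=B_3$, and $\A$ is $AB$ with $b=0$.

\medskip\noindent{\em No component has spinor type, but one has vector type.}
If it is the only component, $\A$ is $BC(p,1)$ with $b=0$. Otherwise every active root in another component has $\sigma'\geq1-\mu$. Paired with $e_1$, it can only satisfy (II), and hence $\sigma'=\sigma''=1-\mu$. The rest of $R$ is therefore $A_1\times A_1$, or $D_q$ with its vector weight. This is $BC(p,q)$ with $b=0$.

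\medskip\noindent{\em $R$ is simply laced and irreducible.}
If there is no free pair, we obtain $A(p+1,1)$. Case (I) would make all multiplicities equal to one, so that $\A$ would be Coxeter. Case (II) gives $\sigma=2/3$ and rows 1--3. Case (III) gives $\sigma=3/4$ and $|\omega|^2=4/3$, hence rows 4 and 5.

\medskip\noindent{\em $R$ is simply laced and reducible.}
Consider free pairs with roots in different components. If one satisfies (III), neither of these components is $A_1$, and
\begin{equation*}
1\geq\sigma|\omega|^2+\sigma'|\omega'|^2\geq\tfrac23(\sigma+\sigma')=1 .
\end{equation*}
Equality forces $R=A_2\times A_2$, which gives $X_4$. If one satisfies (II), then $R=D_p\times A_1$ because $n\geq4$. This gives $BC(p,1)$ with $a=0$.

Otherwise all these pairs satisfy (I). Not all $\sigma$ equal $1/2$, so there are exactly two components, with $\sigma<1/2<\sigma'=1-\sigma$. The first has no free pair, so it is $A_p$ with weight $\omega_1$. A free pair in the second cannot satisfy (I), and (II) would give $\sigma'=1$. Case (III) would give $\sigma'=3/4$ and $|\omega'|^2=1+\frac1{3(p+1)}$, which lies strictly between $1$ and $6/5$. So the second component has no free pair either, and $\A$ belongs to the first family of Table~\ref{t1}. This completes the proof of Theorem~\ref{thm1}.

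\section{Concluding remarks}\label{sec5}
We have determined all admissible configurations, and with them all kernel identities of the form (\ref{Psi}) in which the factors joining the two Calogero models have exponent one. We end with the limits of this result.

\begin{remark}\label{rem1}
The proof of Theorem~\ref{thm2} only needs that vectors of integer multiplicity greater than one are mirrors. We have not classified the configurations in which this fails. They exist: Feigin's restrictions \cite{F} include examples with non-mirrors of multiplicity two.
\end{remark}

\begin{remark}
Reality and positivity enter through Lemma~\ref{jensen}, which makes all chambers in rank three triangles without obtuse angles. Our argument says nothing about complex configurations, among which there are further integrable families \cite{CFV,BC}.
\end{remark}

\appendix
\section{Proof of Theorem~\ref{thm2}}\label{appA}
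The vectors of $\A$ in a plane define an operator
\begin{equation*}
L_2=r^{-2}\bigl(-(r\partial_r)^2-\partial_\varphi^2+v(\varphi)\bigr),\qquad v=\sum_j\frac{g_j}{\sin^2(\varphi-\varphi_j)},\quad g_j=m_j(m_j+1).
\end{equation*}
At a pole we write $v=gt^{-2}+\sum_{i\geq0}v_it^i$, where $t=\varphi-\varphi_j$. Consider the following condition.
\begin{itemize}
\item[(L)] Every marked vector is a mirror, and in every plane $v_1=0$ at each plain line.
\end{itemize}
A configuration satisfying (L) is a generalised locus configuration in the sense of Berest and Chalykh. Their main theorem \cite[Section~3]{BC} then states that $L$ is completely integrable. It remains to prove two lemmas.

\begin{lemma}
Condition (L) is equivalent to admissibility.
\end{lemma}
\begin{proof}
Let $\A$ be admissible. In the notation of (\ref{ode}), $v=\text{const}-Q-2(\log f)''$. At a plain line, $f$ is proportional to $t-Q_0t^3/6-Q_1t^4/12+\cdots$, where $Q=Q_0+Q_1t+\cdots$. This gives $v_1=0$.

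For the converse we use Muller's convexity argument \cite{Mu}. Under (L), each planar subconfiguration is a critical point of $\sum_{i<j}g_ig_j\sin^{-2}(\varphi_i-\varphi_j)$. For a fixed cyclic order, this function is strictly convex modulo rotations. Lemma~\ref{jacobi} provides an admissible configuration with the same cyclic sequence of multiplicities. It is also a critical point, so the two coincide up to rotation.
\end{proof}

\begin{lemma}
Let $L$ be completely integrable. Then every vector of non-integer multiplicity is a mirror, and $v_1=0$ at every pole in every plane.
\end{lemma}
\begin{proof}
We first reduce to a plane $\Pi$ spanned by vectors of $\A$. The principal symbol of an operator commuting with a Schr\"odinger operator is annihilated by $\xi\cdot\nabla_x$. If it is rational in $x$, it is therefore polynomial (Berezin's lemma; cf.\ \cite{CFV}). Hence such an operator, if non-zero and homogeneous of degree $-e$, has order at least $e$.

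Write $\xi=(\eta,\zeta)\in\Pi\oplus\Pi^\perp$. By algebraic independence, some integral has a principal symbol outside $\mathbb C[\eta^2,\zeta]$. Choose a generic $x_0\in\Pi^\perp$, substitute $x=x_0+\varepsilon x'$, and take the leading term in $\varepsilon$. This term is homogeneous and commutes with $L_2-\Delta_{\Pi^\perp}$. By the previous paragraph, it has the same order and principal symbol as the integral. For the same reason its commutators with the derivatives along $\Pi^\perp$ vanish. Expanding it in these derivatives, we obtain an operator $P$ on $\Pi$ that commutes with $L_2$, has order $d$ and degree $-d$, and has a constant symbol that is not a multiple of a power of $\eta^2$.

Divide by $L_2$ to get $P=P'L_2+r^{-d}(A+B\partial_\varphi)$, where $A,B$ are polynomials in $r\partial_r$ with coefficients meromorphic in $\varphi$. If the remainder vanishes, replace $P$ by $P'$. We may thus assume that $(A,B)\neq0$, and still $d>0$. With $r\partial_r$ replaced by $\nu$, the operator $A+B\partial_\varphi$ maps solutions of $y''=(v-\nu^2)y$ to solutions of the same equation with $\nu-d$ in place of $\nu$.

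Let $w(\nu)=i\nu+O(\nu^{-1})$ be the formal solution of $w'+w^2=v-\nu^2$. Its coefficients are differential polynomials in $v$. For one choice of sign, $h=A+Bw(\pm\nu)$ is non-zero, and then
\begin{equation*}
w(\pm(\nu-d))=w(\pm\nu)+h'/h .
\end{equation*}
The residue of $h'/h$ at $t=0$ does not depend on $\nu$, while $\rho(\nu)=\operatorname{Res}w(\nu)$ is $O(\nu^{-1})$. So $\rho$ is invariant under the shift by $d$, and hence $\rho=0$.

Let $v_{2s-1}$ be the first non-zero odd coefficient of $v$. The coefficient of $\nu^{-2s-1}$ in $\rho$ is homogeneous of weight $2s+1$, if $v_i$ has weight $i+2$. It is therefore a multiple of $v_{2s-1}$, and we can compute it by linearizing at $v=gt^{-2}$. Put $p=w(\nu)-w(-\nu)$. The linearized equation gives $\delta w=\delta v/p-(\delta w/p)'$. The series $K=2i\nu/p$ satisfies $K'''=4(v-\nu^2)K'+2v'K$, so at $v=gt^{-2}$
\begin{equation*}
K=\sum_{j\geq0}\kappa_j(\nu t)^{-2j},\qquad \kappa_0=1,\quad \kappa_{j+1}=\frac{2j+1}{2j+2}\bigl(g-j(j+1)\bigr)\kappa_j .
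\end{equation*}
The coefficient in question is thus $\kappa_sv_{2s-1}/2i$. It vanishes only if the multiplicity is an integer less than $s$. Hence $v_1=0$ always, and $v$ is even at every pole of non-integer multiplicity. As this holds in every plane, the lemma follows.
\end{proof}

If no multiplicity is an integer greater than one, the last lemma gives (L). This proves Theorem~\ref{thm2}.

\end{document}
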